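\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\G}{\mathbf G}
\newcommand{\W}{\mathbf W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dt}{\,\frac{dt}{t}}

\title{\bf Rate of Convergence of the Expected Spectral Distribution Function of Sample Covariance Matrices without Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\W=\sum_{k=1}^p\by_k\by_k^T$, where $\by_k=\mathbf\Gamma\mathbf x_k\in\R^n$ are i.i.d., $\mathbf\Gamma$ is an arbitrary matrix, and $\mathbf x_k$ has independent symmetric coordinates. We assume no moments and no bounds on $\mathbf\Gamma$. We show that the expected spectral distribution function of $\W$ agrees with an accompanying law of Marchenko--Pastur type up to a factor $e^\delta$ in the argument and an additive error $C\delta^{-c}p^{2/3}/n$, where $C$ and $c$ are absolute constants. For $p\asymp n$ this is the rate $n^{-1/3}$, and we prove that the exponent $1/3$ is optimal. At arguments which are at least polynomially small relative to $\E|\by_1|^2$, the rate improves to $n^{-1/2}\log^2n$.
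\end{abstract}

\section{Introduction}

The starting point of this paper is a theorem of G\"otze and Tikhomirov \cite{GT}, which completed a line of work begun by Bai \cite{Bai}. It states that for white data with eight moments the expected spectral distribution of a sample covariance matrix is within $O(n^{-1})$ of the Marchenko--Pastur law. We ask which rate remains when the data may be arbitrarily sparse, heavy-tailed and ill-conditioned.

Let $\mathbf\Gamma$ be a real $n\times N$ matrix with columns $\gamma_1,\dots,\gamma_N$. Let $X_{jk}$, $1\le j\le N$, $1\le k\le p$, be independent real random variables, and suppose that $X_{jk}$ has a \emph{symmetric} law $\mu_j$. Put
$$
\by_k=\sum_{j=1}^NX_{jk}\gamma_j,\qquad \W=\sum_{k=1}^p\by_k\by_k^T .
$$
Any normalization is absorbed in $\mathbf\Gamma$. Denote by $\mathcal F_n(x)$ the empirical spectral distribution function of $\W$, and set $F_n(x)=\E\mathcal F_n(x)$.

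As in the summation of independent variables, one needs an accompanying law. The \emph{$m$-fold enlargement} of the model has $pm$ samples, the block diagonal matrix $\mathbf\Gamma\oplus\dots\oplus\mathbf\Gamma$ with $m$ blocks (\emph{copies}), and entry laws $\frac1m\mu_j+(1-\frac1m)\delta_0$. Let $F_n^{(m)}$ be its expected spectral distribution function. By Lemma \ref{local} the weak limit
$$
F_\infty=\lim_{m\to\infty}F_n^{(m)}
$$
exists. We call it the \emph{accompanying law}.

This law has the following description. Let $\Pi$ be the sum over $j$ of the laws of $X_{j1}\gamma_j$, and write $z=-\lambda^2$ with $\re\lambda>0$. For bounded entries the Stieltjes transform of $F_\infty$ is $(n\lambda)^{-1}\E\Tr\G$, where the laws of the matrix $\G$ and of the scalar $\xi$, $\re\xi>0$, form the unique solution of
\begin{equation}\label{rde}
\G\overset d=\Big(\lambda\mathbf I+\sum_a\xi_a\bv_a\bv_a^T\Big)^{-1},\qquad
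\xi\overset d=\Big(\lambda+\sum_b\bv_b^T\G_b\bv_b\Big)^{-1}.
\end{equation}
Here $(\bv_a)$ and $(\bv_b)$ are Poisson processes with intensities $p\Pi$ and $\Pi$, and $\xi_a$, $\G_b$ are independent copies of $\xi$, $\G$. For unbounded entries $F_\infty$ is the uniform limit of the laws obtained by truncation. Replacing both sums in \eqref{rde} by their means gives the equation of Marchenko and Pastur \cite{MP}.

Limit theorems for heavy-tailed and sparse matrices can be found in \cite{BDG,BGCD,BL,BLS}, and in the presence of deterministic matrices in \cite{Male,Au}. Imbert \cite{Imbert} obtains rates for resolvents of permutation invariant models, under moment or norm bounds and for large $|z|$. Quantitative results for general covariance, such as \cite{KY,CM,MS,MM}, rest on concentration of the quadratic forms $\by^T\mathbf A\by$, which fails here. We know of no earlier bound that is uniform in $\mathbf\Gamma$ and in the laws $\mu_j$.

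Throughout, $C$ and $c$ are positive absolute constants, and
$$
\mathcal M(x)=\log\big(2+\E|\by_1|^2/x\big)\le\infty,\qquad
\mathcal K(x)=\min\Big\{p^{2/3},\ \sqrt p\,\log(2p)\big(\log(2p)+\sqrt{\mathcal M(x)}\big)\Big\}.
$$
Our main results are the next two theorems.

\begin{thm}\label{main}
For all $n,N,p,\mathbf\Gamma$, all symmetric laws $\mu_j$, all $x>0$ and $0<\delta\le1$,
\begin{equation}\label{mainineq}
\max\big\{F_n(x)-F_\infty(e^\delta x),\ F_\infty(x)-F_n(e^\delta x)\big\}
\le\frac{C\,\mathcal K(x)}{\delta^{c}\,n}\le\frac{C\,p^{2/3}}{\delta^{c}\,n}.
\end{equation}
\end{thm}

\begin{thm}\label{lower}
For every $K>1$ and all sufficiently large $n=p$ there is a model with i.i.d.\ symmetric entries $X_{jk}\in\{0,\pm1\}$ such that
$$
F_n(1/K)-F_n^{(2)}(K)\ge\tfrac1{200}\,n^{-1/3}.
$$
\end{thm}

A model and its twofold enlargement have the same accompanying law. Hence the exponent $2/3$ in \eqref{mainineq} cannot be lowered, even if $e^\delta$ is replaced by an arbitrarily large constant. The same applies to every approximating law that is unchanged by enlargement. The bias can thus exceed the fluctuations of $n\mathcal F_n(x)$, which are $O(\sqrt p)$. By Theorem \ref{main} it is at most $\sqrt p\log^2(2p)$, up to a constant, if $\delta$ is fixed and $\E|\by_1|^2/x$ is bounded by a fixed power of $p$.

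\begin{cor}\label{cormain}
Let $\varepsilon=p^{2/3}/n$.
\begin{enumerate}
\item[(i)] With probability at least $1-8p\,e^{-2p^{1/3}}$, the left side of \eqref{mainineq}, with $\mathcal F_n$ in place of $F_n$, is at most $C\delta^{-c}\varepsilon$ for all $x$ and $\delta$.
\item[(ii)] $|\E\mathrm{rank}\,\W-n(1-F_\infty(0))|\le Cp^{2/3}$.
\item[(iii)] If $s\mapsto F_\infty(e^s)$ is $A$-Lipschitz, then $\sup_x|F_n(x)-F_\infty(x)|\le A\delta+C\delta^{-c}\varepsilon$ for all $0<\delta\le1$.
\item[(iv)] If $\log\zeta$ has a density $\varphi\in C_c^\infty(\R)$, then $\sup_x|\E F_n(x/\zeta)-\E F_\infty(x/\zeta)|\le C(\varphi)\varepsilon$.
\end{enumerate}
\end{cor}

Part (iv) bounds the Kolmogorov distance for the randomly rescaled matrix $\zeta\W$. Its order is optimal by Theorem \ref{lower}.

\begin{rem}
We do not know whether the factor $e^\delta$ or the symmetry assumption can be removed. In particular, Theorem \ref{main} does not contain the result of \cite{GT}, which is sharper under its hypotheses. The example in Theorem \ref{lower} has $N$ much larger than $n$ and a very ill-conditioned $\mathbf\Gamma$. We make no claim of optimality for $\mathbf\Gamma=\mathbf I$.
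\end{rem}

In place of Stieltjes transforms we compare the imaginary parts of logarithmic potentials,
$$
U_n(z)=n\int\arg(1-u/z)\,dF_n(u),\qquad U_\infty(z)=n\int\arg(1-u/z)\,dF_\infty(u).
$$

\begin{thm}\label{potential}
For $z=xe^{i\alpha}$ with $x>0$ and $0<\alpha\le\pi$,
$$
|U_n(z)-U_\infty(z)|\le C\alpha^{-c}\,\mathcal K(x).
$$
\end{thm}

\section{Sketch of the Proof}

{\bf 1.} A smoothing inequality reduces Theorem \ref{main} to Theorem \ref{potential}. The potential is convenient because it is scale invariant and one sample changes it by at most $\pi$.

\smallskip\noindent{\bf 2.} In the $m$-fold enlargement we replace the samples, one by one, by samples confined to a single copy. This is the interpolation method of \cite{GuT,BGT,Salez}. There the error term has a sign. Here it has none and must be estimated. As $m\to\infty$, the samples not yet replaced act on each copy as a Poisson cloud of rank one terms.

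\smallskip\noindent{\bf 3.} The Key Lemma shows that this cloud makes the law of a quadratic form of the resolvent concentrate, at all scales simultaneously. If $q$ samples per copy remain, we cut the axis of scales into $M$ quantile cells and obtain the error $M^{-1}+\sqrt{Mp}/q$. Optimizing in $M$ and integrating in $q$ gives $p^{2/3}$.

\smallskip\noindent{\bf 4.} The error of one replacement has three parts, which come from off-diagonal resolvent entries, from Poisson approximation, and from the fluctuations just described. They are estimated in Section \ref{errors}.

\smallskip\noindent{\bf 5.} For Theorem \ref{lower} we build $M\asymp p^{1/3}$ widely separated scales, each on the point of saturation. Each contributes a bias of order $\sqrt{p/M}$. Standard auxiliary facts are proved or recalled in the Appendix.

\section{Bounds for Distribution Functions via Logarithmic Potentials}

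Put $h(s,\alpha)=(U_n-U_\infty)(e^{s+i\alpha})$. This function is bounded and harmonic in $\R\times(0,\pi)$, and $h(s,0+)=-\pi n(F_n-F_\infty)(e^s)$ for almost all $s$.

\begin{prop}\label{smoothing}
Let $\varphi\in C_c^\infty(\R)$ and let $r\ge1$ be an integer. Suppose that $|h(s,\alpha)|\le A\alpha^{1-2r}$ for $0<\alpha\le2$ and all $s$ within distance $1$ of the support of $\varphi$. Then
$$
n\Big|\int(F_n-F_\infty)(e^s)\varphi(s)\,ds\Big|\le C_rA\big(\|\varphi\|_1+\|\varphi^{(2r)}\|_1\big).
$$
\end{prop}

\begin{proof}
Let $g(\alpha)=\int h(s,\alpha)\varphi(s)\,ds$. Since $h$ is harmonic, $g^{(2r)}(\alpha)=(-1)^r\int h\,\varphi^{(2r)}ds$, and hence $\alpha^{2r-1}|g^{(2r)}(\alpha)|\le A\|\varphi^{(2r)}\|_1$. Interior estimates for harmonic functions give $|g^{(i)}(1)|\le C_rA\|\varphi\|_1$ for $i<2r$. Taylor's formula at $\alpha=1$ now bounds $g(0+)$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

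Choose a smooth probability density $\varphi$ supported in $[\log x,\log x+\delta]$ with $\|\varphi^{(2r)}\|_1\le C_r\delta^{-2r}$. We have $\mathcal K(e^s)\le C\mathcal K(x)$ for $|s-\log x|\le2$. By Theorem \ref{potential}, Proposition \ref{smoothing} therefore applies with an absolute $r$ and $A=C\mathcal K(x)$. For every distribution function $F$,
$$
F(x)\le\int F(e^s)\varphi(s)\,ds\le F(e^\delta x).
$$
Applying this to $F_n$ and $F_\infty$ gives \eqref{mainineq}.\qed

\section{Proof of Corollary \ref{cormain}}

For (i) we use a standard argument, see \cite{GL}. By interlacing, replacing one sample changes $n\mathcal F_n(x)$ and $n\mathcal F_n(x-)$ by at most $1$. By the bounded differences inequality, each of them deviates from its mean by more than $p^{2/3}$ with probability at most $2e^{-2p^{1/3}}$. Since $nF_n(0)\ge n-p$, there are at most $p+1$ points, including $0$, that cut $[0,\infty)$ into open intervals on which $nF_n$ increases by at most $1$. A union bound over these points gives $n\sup_x|\mathcal F_n-F_n|\le p^{2/3}+1$ with the stated probability.

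For (ii), let $x\downarrow0$ in \eqref{mainineq} with $\delta=1$. Part (iii) is immediate from \eqref{mainineq}. Part (iv) follows from Theorem \ref{potential} and Proposition \ref{smoothing}.\qed

\section{The Crucial Results}

By the truncation statement in Lemma \ref{local}, it suffices to prove Theorem \ref{potential} for bounded entries. Fix $z=xe^{i\alpha}$ and put
$$
\lambda=\sqrt x\,e^{i(\alpha-\pi)/2},\qquad \kappa=\tfrac12\sin\tfrac\alpha2,\qquad
\mathcal S=\{0\}\cup\{s:\ |\arg s|\le\tfrac{\pi-\alpha}2\}.
$$
The cone $\mathcal S$ contains $\lambda$, is closed under addition and inversion, and satisfies $\re s\ge\kappa|s|$ for $s\in\mathcal S$. We write $A\lesssim B$ for $A\le C\kappa^{-c}B$.

\subsection{The Interpolation}

In $\R^{nm}$, call a sample of the enlarged model \emph{scattered}. Call a sample of the original model, placed in a uniformly chosen copy, \emph{confined}. As $m\to\infty$, with about $qm$ scattered and $(p-q)m$ confined samples, Lemma \ref{local} shows that the diagonal blocks of $(\lambda+\lambda^{-1}\sum\by\by^T)^{-1}$ become independent copies of
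\begin{equation}\label{G}
\G=\Big(\lambda\mathbf I+\lambda^{-1}\sum_i\by_i\by_i^T+\sum_a\xi_a\bv_a\bv_a^T\Big)^{-1},\qquad
\xi\overset d=\Big(\lambda+\sum_b\bv_b^T\G_b\bv_b\Big)^{-1},
\end{equation}
while the off-diagonal blocks vanish. Here the number of samples $\by_i$ is Poisson with mean $p-q$, the process $(\bv_a)$ has intensity $q\Pi$, and the rest is as in \eqref{rde}. With $\by$ an independent sample of the original model, define
$$
\phi_c(q)=\E\arg(\lambda+\by^T\G\by),\qquad \phi_s(q)=\E\arg\Big(\lambda+\sum_b\bv_b^T\G_b\bv_b\Big).
$$

\begin{lem}\label{interp}
$|U_n(z)-U_\infty(z)|\le\pi\sqrt p+\int_0^p|\phi_c(q)-\phi_s(q)|\,dq$.
\end{lem}

\begin{proof}
For a positive semidefinite $\mathbf A$, let $U(\mathbf A)$ be the sum of $\arg(1-u/z)$ over its eigenvalues $u$. The matrix determinant lemma and continuity along $\mathbf A+t\by\by^T$, $0\le t\le1$, give
$$
U(\mathbf A+\by\by^T)-U(\mathbf A)=\arg\big(\lambda+\by^T(\lambda+\lambda^{-1}\mathbf A)^{-1}\by\big)-\arg\lambda .
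$$
This has modulus at most $\pi$.

Let $u_i$ be the mean of $U$ with $i$ scattered and $pm-i$ confined samples. By Lemma \ref{local}, $u_{i-1}-u_i\to\phi_c(q)-\phi_s(q)$ as $i/m\to q$. Dominated convergence yields $(u_0-u_{pm})/m\to\int_0^p(\phi_c-\phi_s)\,dq$. Now $u_{pm}/m\to U_\infty(z)$. Moreover, $u_0/m$ is the mean of $U$ in the original model with a $\mathrm{Bin}(pm,1/m)$ number of samples, so it differs from $U_n(z)$ by at most $\pi\sqrt p$.
\end{proof}

\subsection{The Key Lemma}

Fix $\sqrt p\le q\le p$. Write $\theta(\bv)=\bv^T\G\bv\in\mathcal S$ and $\sigma(\bv)=|\theta(\bv)|$. We attach to $\xi$ in \eqref{G} the number $R=|\lambda|+\sum_b|\bv_b^T\G_b\bv_b|$, so that
\begin{equation}\label{xiR}
1\le|\xi|R\le\kappa^{-1}.
\end{equation}
Then $\G=\G(\eta)$ is a function of a Poisson process $\eta$ with finite intensity $\mm$. Its points are the \emph{confined points} $(\by_i,\lambda^{-1})$ and the \emph{scattered points} $(\bv_a,\xi_a,R_a)$. A scattered point with $\bv_a=X\gamma_j$ also records its type $j$.

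A bar denotes expectation and a tilde denotes centering. For $t>0$ put
$$
\ell(t)=\kappa t|\lambda|+\int\big(1-e^{-\kappa t\sigma(\bv)}\big)\Pi(d\bv),\qquad \rho(t)=t\ell'(t),\qquad
\omega(t)=\bar\rho(t)e^{-\bar\ell(t)} .
$$
By the Laplace functional of a Poisson process, $\E e^{-\kappa tR}=e^{-\bar\ell(t)}$. Hence $\omega(t)=\E\kappa tRe^{-\kappa tR}$, and
$$
dw=\omega(t)\dt=e^{-\bar\ell}\,d\bar\ell
$$
is a probability measure on $(0,\infty)$. With $R$ independent of $\G$, Mecke's formula gives
\begin{equation}\label{sumrule}
\int\E\frac{\sigma(\bv)}{R+\sigma(\bv)}\,\Pi(d\bv)=\E\frac{\sum_b|\bv_b^T\G_b\bv_b|}{|\lambda|+\sum_b|\bv_b^T\G_b\bv_b|}\le1 .
\end{equation}

Let $f(s)$ be one of the functions $1-e^{-s}$, $1-e^{-2s}$, $1-e^{-\kappa|s|}$ on $\mathcal S$. Each has local Lipschitz constant at most $2e^{-\kappa|s|}$. Set
$$
L_f(t)=\int f(t\theta(\bv))\,\Pi(d\bv),\qquad \mathcal E=\max_f\E\int|\widetilde L_f|\,dw .
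$$

\begin{lem}\label{key}
$\displaystyle\mathcal E\lesssim\min\Big\{\Big(\frac p{q^2}\Big)^{1/3},\ \frac{\sqrt{p(\mathcal M(x)+\log 2p)}}q\Big\}$.
\end{lem}

\begin{proof}
Let $\|g\|^2$ denote either $\int|g|^2\frac{dt}t$ or $\sum_B|\int_Bg\frac{dt}t|^2$, where $B$ runs over a finite partition of $(0,\infty)$. Both are Hilbert seminorms, bounded by the larger of the norms in $L^1(dt/t)$ and $L^\infty$. We first prove that
\begin{equation}\label{variance}
\E\|\omega\widetilde L_f\|^2\lesssim p/q^2 .
\end{equation}

For $s,s'\in\mathcal S$ we have
$$
|f(ts)-f(ts')|\,\kappa tRe^{-\kappa tR}\le2t^2R|s-s'|\int_0^1e^{-\kappa^2t(R+u|s|+(1-u)|s'|)}du .
$$
Integrating over $dt/t$, or maximizing over $t$, we find
\begin{equation}\label{lip}
\big\|(f(ts)-f(ts'))\kappa tRe^{-\kappa tR}\big\|\lesssim\frac{R|s-s'|}{(R+|s|)(R+|s'|)} .
\end{equation}
For a scattered point $a=(\bv,\xi,R)$, let $H(a,\eta)$ be the function $t\mapsto f(t\theta(\bv))\kappa tRe^{-\kappa tR}$. Put $H=0$ for confined points. Then $\int H(a,\eta)\,\mm(da)=q\,\omega L_f$.

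For a point $b$ of either kind, with vector $\bu$ and coefficient $\zeta$, set
$$
l(b,\eta)=\frac{|\zeta|\sigma(\bu)}{1+|\zeta|\sigma(\bu)}\le1 .
$$
By \eqref{lip} with $s'=0$, \eqref{xiR} and \eqref{sumrule},
\begin{equation}\label{lev}
\|H(b,\eta)\|\lesssim l(b,\eta),\qquad \int\E l(b,\eta)\,\mm(db)\le p-q+q/\kappa\lesssim p .
\end{equation}

Let $D_b$ denote the increment caused by adding the point $b$. Take a scattered point $a=(\bv,\xi,R)$ of $\eta$, and let $s$ and $s'$ be the values of $\theta(\bv)$ in $\eta-\delta_a$ and in $\eta-\delta_a+\delta_b$. By \eqref{update},
$$
\frac{s-s'}{(1+\xi s)(1+\xi s')}=\bv^T\big(\G(\eta)-\G(\eta+\delta_b)\big)\bv=\frac{\zeta(\bv^T\G\bu)^2}{1+\zeta\theta(\bu)} .
$$
Since $|1+\xi s|\le|\xi|(R+|s|)$, the bounds \eqref{lip}, \eqref{xiR}, \eqref{ward} and \eqref{cone} imply
\begin{equation}\label{sens}
\sum_{a\in\eta}\|D_bH(a,\eta-\delta_a)\|\lesssim\frac{|\zeta|}{|1+\zeta\theta(\bu)|}\sum_{a}|\xi_a||\bv_a^T\G\bu|^2\lesssim l(b,\eta).
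\end{equation}

Let $Z=\sum_{a\in\eta}H(a,\eta-\delta_a)$. By \eqref{lev} and \eqref{sens} we have $\|D_bZ\|\lesssim l(b,\eta)$. The Poincar\'e inequality \eqref{poincare} therefore gives $\E\|Z-\E Z\|^2\lesssim p$.

Next we apply \eqref{isometry} to $Z-q\omega L_f$. The first term on its right side is $\lesssim p$ by \eqref{lev}. In the second term we use $\|D_aH(b,\eta)\|\lesssim1$, then Mecke's formula in $a$, and then \eqref{sens}. This term is also $\lesssim p$. Since $\E Z=q\omega\E L_f$, we obtain \eqref{variance}.

For the first bound of the lemma, divide $(0,\infty)$ into $M$ intervals $B$ on each of which $e^{-\bar\ell/2}$ decreases by $1/M$. For $t\in B$ we have $w(B\cap[t,\infty))\le\frac2Me^{-\bar\ell(t)/2}$. Comparing $\widetilde L_f$ with its $w$-average on $B$, we get
$$
\int_B|\widetilde L_f|\,dw\le\Big|\int_B\widetilde L_f\,dw\Big|+\frac4M\int_B|\widetilde L_f'|\,e^{-\bar\ell/2}\,dt .
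$$
Now $\E|\widetilde L_f'|\le4\bar\ell'/\kappa$. Summing over $B$ and using \eqref{variance}, we find $\mathcal E\lesssim\sqrt{Mp}/q+1/M$. Take $M=\lceil(q^2/p)^{1/3}\rceil$.

For the second bound, define $t_0,t_1$ by $\bar\ell(t_0)=1/(2p)$ and $\bar\ell(t_1)=2\log2p$. Since $\E|\widetilde L_f|\lesssim\bar\ell$, the complement of $[t_0,t_1]$ contributes $\lesssim1/p$. Moreover,
$$
\kappa t|\lambda|\le\bar\ell(t)\le t|\lambda|\big(1+\E|\by_1|^2/x\big),
$$
so that $\log(t_1/t_0)\lesssim\mathcal M(x)+\log2p$. On $[t_0,t_1]$ use the Cauchy--Schwarz inequality and \eqref{variance} with the $L^2$ norm.
\end{proof}

\subsection{A Change of Weights}

The errors in Section \ref{errors} carry the random weight $\rho$, whereas Lemma \ref{key} uses $\bar\rho$. The next lemma passes from one to the other. Since $\ell$ is increasing and concave,
\begin{equation}\label{concave}
\tfrac12\rho(t)\le\ell(t)-\ell(t/2)\le\rho(t/2),
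\end{equation}
and the same holds for $\bar\ell$ and $\bar\rho$. Put
$$
\Theta=\min(1,|\widetilde\ell|)\,\rho\,(e^{-\ell}+e^{-\bar\ell}),\qquad \psi(u)=e^{-u}-1+u .
$$
Functions written without an argument are evaluated at $t$.

\begin{lem}\label{weights}
\begin{enumerate}
\item[(a)] $\E\int\Theta\frac{dt}t\le4\mathcal E$.
\item[(b)] If $\rho(t)>4\bar\rho(t/2)$, then $\rho^2e^{-\ell}+\min(1,\rho)\rho e^{-\bar\ell}\le C(\Theta(t)+\Theta(t/2))$.
\item[(c)] If $\widetilde\ell(t/2)<-1$, then $\rho^2e^{-\ell}\le2\Theta(t/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $e^{-\bar\ell}\,\mathrm{sign}(\widetilde\ell)\,\psi(\widetilde\ell)$ vanishes at $0$ and at $\infty$. Its derivative is $|e^{-\ell}-e^{-\bar\ell}|\ell'-|\widetilde\ell|e^{-\bar\ell}\bar\ell'$. Therefore
$$
\int|e^{-\ell}-e^{-\bar\ell}|\,d\ell=\int|\widetilde\ell|\,dw .
$$
Since $\Theta\le4\rho|e^{-\ell}-e^{-\bar\ell}|$, this proves (a).

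By \eqref{concave} we have $\rho(t)\le2\rho(t/2)$ and
\begin{equation}\label{half}
\rho(t)e^{-\ell(t)}\le\rho(t)e^{-\rho(t)/2}e^{-\ell(t/2)}\le\min(1,\rho(t))\,e^{-\ell(t/2)} .
\end{equation}
This gives (c).

In case (b), \eqref{concave} yields $\widetilde\ell(t)-\widetilde\ell(t/2)\ge\rho(t)/4$. If $\rho(t)\le8\widetilde\ell(t)$, then both $\rho e^{-\ell}$ and $\min(1,\rho)e^{-\bar\ell}$ are at most $8\min(1,\widetilde\ell)e^{-\bar\ell}$, and the expression in (b) is at most $16\Theta(t)$. Otherwise $\rho(t)\le8|\widetilde\ell(t/2)|$, and \eqref{half} bounds the expression by $16\Theta(t/2)$.
\end{proof}

\section{Proof of Theorem \ref{potential}}\label{errors}

We shall show that, for $\sqrt p\le q\le p$,
\begin{equation}\label{onestep}
|\phi_c(q)-\phi_s(q)|\lesssim\mathcal E+q^{-1/2}\log^2(2q).
\end{equation}
For $q<\sqrt p$ the left side is at most $\pi$. Inserting \eqref{onestep} and Lemma \ref{key} in Lemma \ref{interp} and integrating in $q$ proves the theorem, because $\kappa\ge\alpha/(2\pi)$.

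Write $\by=\sum_jX_j\gamma_j$, $\theta_j=\theta(\gamma_j)$, $\sigma_j=|\theta_j|$ and $S=\sum_jX_j^2\theta_j$. Define
$$
P(t)=\E\{e^{-t(\lambda+S)}\,|\,\G\},\qquad V(t)=t\lambda+\int\big(1-e^{-t\theta(\bv)}\big)\Pi(d\bv).
$$
For $s\in\mathcal S$ we have $|e^{-ts}-e^{-\kappa t|s|}|\le2t|s|e^{-\kappa t|s|}$. Consequently
\begin{equation}\label{V}
\re V\ge\ell,\qquad|\im V|\le|V-\ell|\le2\rho/\kappa .
\end{equation}
We use the formula $\arg s=-\int_0^\infty\im e^{-ts}\frac{dt}t$, valid for $\re s>0$. The Laplace transform of $\lambda+\sum_b\bv_b^T\G_b\bv_b$ is $e^{-\bar V}$, and $\E\widetilde V=0$. Hence $\phi_c-\phi_s=\mathfrak T_1+\mathfrak T_2+\mathfrak T_3$, where
\begin{gather*}
\mathfrak T_1=\E\big[\arg(\lambda+\by^T\G\by)-\arg(\lambda+S)\big],\\
\mathfrak T_2=-\E\int\im(P-e^{-V})\dt,\qquad
\mathfrak T_3=-\E\int\im\big(e^{-\bar V}\psi(\widetilde V)\big)\dt .
\end{gather*}
We also put $\beta_j(t)=\E\{1-e^{-\kappa tX_j^2\sigma_j}\,|\,\G\}\le1$, so that $\ell=\kappa t|\lambda|+\sum_j\beta_j$.

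\subsection{Estimation of $\mathfrak T_1$}

This is the only place where symmetry is needed. Given $\G$ and the $|X_j|$, the variable $\by^T\G\by-S$ has mean zero and second absolute moment $2\sum_{j\ne l}X_j^2X_l^2|\gamma_j^T\G\gamma_l|^2$. We use the inequalities $|\arg(1+\zeta)-\im\zeta|\le C|\zeta|^2$ and
$$
|\lambda+S|^{-2}\le\int_0^\infty t\exp\Big\{-\kappa t\Big(|\lambda|+\sum_jX_j^2\sigma_j\Big)\Big\}dt .
$$
Averaging over the independent $X_j$, with $1-\beta_j\le e^{-\beta_j}$, we obtain
$$
|\mathfrak T_1|\le C\,\E\int Qe^{-\ell}\dt,\qquad
Q(t)=t^2\iint|\bu^T\G\bv|^2e^{-\kappa t(\sigma(\bu)+\sigma(\bv))}\,\Pi(d\bu)\Pi(d\bv).
$$
By \eqref{cs} we have $Q\lesssim\rho^2$. If neither (b) nor (c) of Lemma \ref{weights} applies, then $\sqrt Q\,e^{-\ell}\lesssim\omega(t/2)$. Thus in all cases
\begin{equation}\label{Qsplit}
Qe^{-\ell}\lesssim\sqrt Q\,\omega(t/2)+\Theta(t)+\Theta(t/2).
\end{equation}

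Fix $\bu$, and let a superscript $+$ indicate that the scattered point $(\bv,\xi,R)$ has been added. By \eqref{update}, \eqref{cs}, \eqref{xiR} and the inequality $e^{-u}\le2u^{-2}$,
\begin{align*}
|\xi||\bu^T\G^+\bv|^2e^{-\kappa^5t\sigma^+(\bu)}
&\ge\frac{\kappa R\,|\bu^T\G\bv|^2}{(R+\sigma(\bv))^2}\,e^{-\kappa t\sigma(\bu)}\\
&\ge\frac{\kappa^3t^2}8\,Re^{-\kappa tR/2}\,|\bu^T\G\bv|^2e^{-\kappa t(\sigma(\bu)+\sigma(\bv))}.
\end{align*}
Integrate over the added point with respect to $\mm$ and take expectations. By Mecke's formula and \eqref{ward}, the left side becomes at most $\kappa^{-1}\E\sigma(\bu)e^{-\kappa^5t\sigma(\bu)}$. Multiplying by $t$ and integrating over $\Pi(d\bu)$, we get
$$
q\,\omega(t/2)\,\E Q(t)\lesssim\bar\rho(\kappa^4t).
$$
By concavity, $\omega(t/2)\lesssim\bar\rho(\kappa^4t)e^{-\bar\ell(\kappa^4t)}$. It follows that
$$
\omega(t/2)\,\E\sqrt{Q}\lesssim q^{-1/2}\bar\rho(\kappa^4t)e^{-\bar\ell(\kappa^4t)/2}.
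$$
The integral of the right side over $dt/t$ is $2q^{-1/2}$. With \eqref{Qsplit} and Lemma \ref{weights}(a), this gives $|\mathfrak T_1|\lesssim q^{-1/2}+\mathcal E$.

\subsection{Estimation of $\mathfrak T_2$}

Let $b_j=\E\{1-e^{-tX_j^2\theta_j}\,|\,\G\}$. Then
$$
P=e^{-t\lambda}\prod_j(1-b_j),\qquad e^{-V}=e^{-t\lambda}\prod_je^{-b_j}.
$$
Both $1-b_j$ and $e^{-b_j}$ have modulus at most $e^{-\beta_j}$ and imaginary part $\lesssim t\beta_j'$ in absolute value. Their difference is $-\psi(b_j)$. Since $|b_j|\le2$ and $|b_j|\lesssim\beta_j$, we have $|\psi(b_j)|\lesssim\beta_j^2$ and $|\im\psi(b_j)|\lesssim\beta_j\,t\beta_j'$.

We apply the inequality $|\im\prod_iz_i|\le\sum_i|\im z_i|\prod_{i'\ne i}|z_{i'}|$, first to the two products separately and then to each term of the telescoping sum for their difference. The result is
\begin{equation}\label{T2}
|\im(P-e^{-V})|\lesssim\rho e^{-\ell}\min\big\{1,(1+\ell)\max_j\beta_j\big\}.
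\end{equation}

Let $B_j=\int\beta_j\,dw$ and $B=\max_jB_j$. Since $\beta_j$ is increasing, $\beta_j\le Be^{\bar\ell}$. We claim that $\E B^2\lesssim1/q$.

Put $\tau=X_j^2/R$ and $g(\sigma)=\E\frac{\tau\sigma}{1+\tau\sigma}$, so that $B_j=g(\sigma_j)$. If $\tau\le\tau'$ and $\sigma^*=\sigma/(1+\tau\sigma)$, then
$$
\frac{\tau'\sigma}{1+\tau'\sigma}\le\frac{2\tau'\sigma^*}{1+\tau'\sigma^*}.
$$
Taking for $\tau'$ an independent copy of $\tau$, we deduce that $g(\sigma)^2\le4\,\E\tau\sigma^*g(\sigma^*)$.

Adding the scattered point $(X_j\gamma_j,\xi,R)$ changes $\sigma_j$ into $\sigma_j^+\ge\kappa\sigma_j/(1+\tau\sigma_j)$, by \eqref{update} and \eqref{xiR}. Mecke's formula for the points of type $j$ therefore gives
$$
q\,\E B_j^2\lesssim\E\Big[B_j\sum_{a\text{ of type }j}\tau_a\sigma_j\Big]\le\kappa^{-1}\E B_j .
$$
The last step is \eqref{ward} with $\bu=\gamma_j$, together with $1/R_a\le|\xi_a|$. By \eqref{sumrule} we have $\sum_j\E B_j\le1$, and the claim follows.

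Where $\widetilde\ell<-1$, the right side of \eqref{T2} is at most $\Theta$. Elsewhere $\beta_j\le Be^{1+\ell}$. Substituting $u=\ell(t)$ and splitting the integral at $u=\log2q$, we obtain
$$
|\mathfrak T_2|\lesssim\mathcal E+\E\int_0^\infty\min\{e^{-u},B(1+u)\}\,du\lesssim\mathcal E+q^{-1/2}\log^2(2q).
$$

\subsection{Estimation of $\mathfrak T_3$}

If $|\widetilde V|\le1$, then $|\psi(\widetilde V)|\le|\widetilde V|^2$ and $|\im\psi(\widetilde V)|\le C|\widetilde V||\im\widetilde V|$. If $|\widetilde V|>1$, we estimate the three terms of
$$
e^{-\bar V}\psi(\widetilde V)=e^{-V}-e^{-\bar V}+\widetilde Ve^{-\bar V}
$$
separately. In both cases \eqref{V} and the inequality $\rho|e^{-\ell}-e^{-\bar\ell}|\le\Theta$ give
$$
\big|\im\big(e^{-\bar V}\psi(\widetilde V)\big)\big|\lesssim|\widetilde V|\,\omega+\min(1,|\widetilde V|)\,\rho e^{-\bar\ell}+\Theta .
$$

Consider the middle term. If $\rho(t)\le4\bar\rho(t/2)$, it is at most $4|\widetilde V(t)|\omega(t/2)$. Otherwise $\bar\rho(t)\le\rho(t)/2$, and \eqref{V} gives $|\widetilde V|\lesssim|\widetilde\ell|+\rho$. By Lemma \ref{weights}(b), the middle term is then $\lesssim\Theta(t)+\Theta(t/2)$. Hence
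$$
|\mathfrak T_3|\lesssim\E\int\big(|\widetilde V(t)|+|\widetilde V(2t)|\big)\,dw+\E\int\Theta\dt\lesssim\mathcal E,
$$
since $\widetilde V(t)$ and $\widetilde V(2t)$ are the functions $\widetilde L_f$ for the first two choices of $f$. This proves \eqref{onestep} and Theorem \ref{potential}.\qed

\section{Proof of Theorem \ref{lower}}

We use the known principle that matchings determine the orders of magnitude of the spectrum of a generic graded matrix; compare \cite{ABG,KM}. The argument below is self-contained.

\subsection{The Model}

Let $n=p$ be large and put
$$
M=\lfloor p^{1/3}/20\rfloor,\qquad \nu_a=(1-e^{-1/M})e^{-(M-a)/M},\qquad r_a=\lfloor p\nu_a\rfloor,\qquad r=\lfloor p/(10M)\rfloor,
$$
for $1\le a\le M$. Then $\frac1{3M}\le\nu_a\le\frac1M$ and $\sum_a\nu_a=1-e^{-1}$. We may therefore choose disjoint sets $E_a,E_a'\subset\{1,\dots,n\}$ of sizes $r_a$ and $r$. Let $E'=\bigcup_aE_a'$.

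For each $a$, the matrix $\mathbf\Gamma$ has $J$ columns \emph{of level $a$}. Their coordinates are multiples of $\Lambda^{4a+2}$ on $E_a$, multiples of $\Lambda^{4a}$ on $E_a'$, and zero elsewhere. It also has $pMJ$ \emph{filler} columns, whose coordinates are multiples of $\Lambda$ on $E'$ and zero elsewhere. All the multipliers are algebraically independent real numbers. Finally, $\Pr\{X_{jk}=1\}=\Pr\{X_{jk}=-1\}=1/(2MJ)$, and $X_{jk}=0$ otherwise. We shall take first $J$ and then $\Lambda$ large.

We treat the model ($m=1$) and its twofold enlargement ($m=2$) together. As $J\to\infty$, the numbers of nonzero entries of a sample in each copy become independent Poisson variables, with mean $1/(mM)$ for each level and mean $p/m$ for the fillers. We compute with this limit, which changes the expectations below by at most $1$ when $J$ is large.

The \emph{top level} of a sample is the highest level at which it has a nonzero entry. The number $D_a$ of samples of top level $a$ is $\mathrm{Bin}(mp,\nu_a)$. By Chernoff's bound, the following hold with probability at least $1-1/p$:
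\begin{itemize}
\item no row of $(X_{jk})$ contains two nonzero entries;
\item every sample has a filler entry in every copy;
\item at least $mp/10$ samples have only filler entries;
\item for each $a$ and each copy, at most $r_a+r$ samples of top level $a$ have an entry of level $a$ in that copy.
\end{itemize}
For the last item, note that the mean number is at most $p\nu_a(1+\frac1{2M})$. Call this event $\Omega$.

\subsection{Counting the Large Eigenvalues}

On $\Omega$ the nonzero entries of $\mathbf Y=(\by_1,\dots,\by_{mp})$ are polynomials in $\Lambda$ with algebraically independent leading coefficients. Give each such entry its degree as weight. Let $W_l$ be the maximal weight of a matching of $l$ rows with $l$ columns of $\mathbf Y$. Leading terms of minors cannot cancel. Hence the singular values of $\mathbf Y$ satisfy $s_1\cdots s_l\asymp\Lambda^{W_l}$ as $\Lambda\to\infty$.

Suppose that $W_l$ has a unique maximizer $l^*$. The $W_l$ are integers (or $-\infty$) and the $s_l$ are decreasing, so $s_l\to\infty$ for $l\le l^*$ and $s_l\to0$ for $l>l^*$.

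Let $T_a$ be the largest number of samples of top level $a$ that can be matched into the copies of $E_a$. We claim that
\begin{equation}\label{count}
l^*=mMr+\sum_aT_a .
\end{equation}
In any matching, credit one unit of weight to each matched row in a copy of $E'$, and credit the remaining weight to the samples. A sample with only filler entries receives $0$. A sample of top level $a$ receives $4a+2$ if it is matched into $E_a$, and $4a-1$ if it is matched into $E_a'$ through an entry of level $a$. In every other case it receives at most $4a-2$. The total weight is thus at most
$$
mMr+\sum_a\big((4a-1)D_a+3T_a\big).
$$
Equality forces all rows of $E'$ to be matched and exactly $T_a$ rows of the copies of $E_a$ to be matched, for every $a$.

On $\Omega$ equality is attained. Match $T_a$ samples of top level $a$ into $E_a$. By maximality, a remaining sample has entries of level $a$ only in copies where $E_a$ is full. By the last property of $\Omega$, these samples fit into $E_a'$. Then match the rest of $E'$ with samples having only filler entries. This proves \eqref{count}.

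The array $(X_{jk})$ takes finitely many values. So for large $\Lambda$, on $\Omega$, exactly $l^*$ eigenvalues of $\mathbf Y\mathbf Y^T$ exceed $K$, and all others are below $1/K$.

\subsection{Comparison of the Two Models}

For $m=1$ we have $T_a=\min(r_a,D_a)$. For $m=2$ write $D_a=D^++D^-+D^0$, according as the entries of level $a$ lie only in the first copy, only in the second, or in both. By K\"onig's theorem,
$$
T_a=\min\{2r_a,\ D_a,\ r_a+D^++D^0,\ r_a+D^-+D^0\}\ge\min(2r_a,D_a)-\tfrac12\big(|D^+-D^-|-D^0\big)_+ .
$$
The variable $Z=D^+-D^--D^0$ has mean at most $-p/(10M^2)$ and variance at most $2p/M$. Therefore $\E Z_+\le\mathrm{Var}\,Z/(4|\E Z|)\le5M$. By the central limit theorem, uniformly in $a$,
$$
\E\min(mr_a,D_a)=mr_a-(1+o(1))\sqrt{mp\nu_a/(2\pi)} .
$$
Since $(2-\sqrt2)/\sqrt{6\pi}>1/8$, summation over $a$ gives
$$
2n\big(F_n(1/K)-F_n^{(2)}(K)\big)\ge\tfrac18\sqrt{pM}-5M^2-O(1)\ge\tfrac1{100}\,p^{2/3}
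$$
for large $p$. Theorem \ref{lower} is proved.\qed

\section{Appendix}

\subsection{Identities and Inequalities for Poisson Processes}

Let $\eta$ be a Poisson process with finite intensity $\mm$, and let $D_bZ(\eta)=Z(\eta+\delta_b)-Z(\eta)$. Mecke's formula states that, for $H\ge0$,
$$
\E\sum_{a\in\eta}H(a,\eta-\delta_a)=\int\E H(a,\eta)\,\mm(da).
$$
For square integrable $Z$ and bounded $H$, with values in a Hilbert space,
\begin{equation}\label{poincare}
\E\|Z-\E Z\|^2\le\int\E\|D_bZ\|^2\,\mm(db),
\end{equation}
\begin{multline}\label{isometry}
\E\Big\|\sum_{a\in\eta}H(a,\eta-\delta_a)-\int H(a,\eta)\,\mm(da)\Big\|^2\\
=\int\E\|H(a,\eta)\|^2\,\mm(da)+\iint\E\langle D_bH(a,\eta),D_aH(b,\eta)\rangle\,\mm(da)\mm(db).
\end{multline}
See \cite{LP} for Mecke's formula and \eqref{poincare}. The identity \eqref{isometry} is the isometry of the Kabanov--Skorokhod integral. It follows by expanding the square and applying Mecke's formula once or twice to each term. The scalar statements extend to Hilbert spaces coordinatewise.

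\subsection{Auxiliary Inequalities for Resolvent Matrices}

\begin{lem}
Let $\G=(\lambda\mathbf I+\sum_a\xi_a\bv_a\bv_a^T)^{-1}$ with $\xi_a\in\mathcal S$ and real vectors $\bv_a$. Let $\bu,\bv$ be real, let $\xi\in\mathcal S$, and let a superscript $+$ indicate that the term $\xi\bv\bv^T$ has been added. Then $\theta(\bu)\in\mathcal S$ and
\begin{gather}
|\lambda||\G\bu|^2+\sum_a|\xi_a||\bv_a^T\G\bu|^2\le\kappa^{-1}\sigma(\bu),\label{ward}\\
|1+\xi\theta(\bv)|\ge\kappa\big(1+|\xi|\sigma(\bv)\big),\label{cone}\\
\G^+=\G-\frac{\xi\,\G\bv\bv^T\G}{1+\xi\theta(\bv)},\qquad \G^+\bv=\frac{\G\bv}{1+\xi\theta(\bv)},\label{update}\\
|\bu^T\G\bv|^2\le\kappa^{-2}\sigma(\bu)\sigma(\bv),\qquad\sigma^+(\bu)\le\kappa^{-4}\sigma(\bu).\label{cs}
\end{gather}
\end{lem}

\begin{proof}
We have $\overline{\theta(\bu)}=\lambda|\G\bu|^2+\sum_a\xi_a|\bv_a^T\G\bu|^2\in\mathcal S$, and taking real parts gives \eqref{ward}. For \eqref{cone}, use $\xi^{-1},\theta(\bv)\in\mathcal S$. The relations \eqref{update} are the Sherman--Morrison formula.

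The first part of \eqref{cs} follows from \eqref{ward} and the Cauchy--Schwarz inequality, applied to
$$
\bu^T\G\bv=\lambda(\G\bu)^T\G\bv+\sum_a\xi_a(\bv_a^T\G\bu)(\bv_a^T\G\bv).
$$
Together with \eqref{cone} and \eqref{update}, it gives $\sigma^+(\bu)\le(1+\kappa^{-3})\sigma(\bu)\le\kappa^{-4}\sigma(\bu)$, as $\kappa\le\frac12$.
\end{proof}

\subsection{The Limit of the Enlarged Model}

The following is a block version of the local convergence argument in \cite{BL}.

\begin{lem}\label{local}
Suppose that the entries are bounded. Consider $(q+o(1))m$ scattered and $(p-q+o(1))m$ confined samples, and let $m\to\infty$. For finitely many fixed copies, the diagonal blocks of $(\lambda+\lambda^{-1}\sum\by\by^T)^{-1}$ converge jointly in law to independent copies of $\G$, and the off-diagonal blocks tend to zero in probability. Here $(\G,\xi)$ is the unique solution in law of \eqref{G} with $\re\xi>0$, and $\xi\in\mathcal S$.

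For arbitrary entries $F_\infty$ exists. It is the uniform limit, as $T\to\infty$, of the accompanying laws for the entries $X_{jk}\mathbb I\{|X_{jk}|\le T\}$, and the same holds for $F_n$.
\end{lem}

\begin{proof}
The matrix in question is the upper left block of $\mathbf B^{-1}$, where
$$
\mathbf B=\begin{bmatrix}\lambda\mathbf I+\lambda^{-1}\W_c&\mathbf Y_s\\-\mathbf Y_s^T&\lambda\mathbf I\end{bmatrix}.
$$
Here $\W_c$ is the sum over the confined samples, and the columns of $\mathbf Y_s$ are the scattered samples. The inverse of every principal submatrix of $\mathbf B$ has norm at most $1/\re\lambda$.

Regard $\mathbf B$ as a weighted graph whose vertices are the copies, marked by their confined samples, and the scattered samples. Each nonzero entry $X$ of a scattered sample gives an edge of weight $X\gamma_j$. By Poisson approximation of the binomial law, balls of fixed radius around the chosen copies converge in total variation to balls in independent Galton--Watson trees. In these trees the edges below a copy form a Poisson process with intensity $q\Pi$, and those below a sample form one with intensity $\Pi$. Zero weights are discarded.

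On a finite tree, an off-diagonal block of the inverse is a product, along a path, of edge weights and of diagonal blocks of inverses of principal submatrices. Suppose that the ball of radius $d$ around a copy is a tree, and restrict $\mathbf B$ to the ball of radius $d-1$. By the resolvent identity, this changes the block row of the inverse at the root by at most
$$
(\re\lambda)^{-d-1}\sum_{\text{paths of length }d}\ \prod_{e\in\text{path}}|\bv_e| .
$$
On the limiting tree this has mean at most $(\re\lambda)^{-1}\big(p\int|\bv|\,\Pi(d\bv)/\re\lambda\big)^d$. For large $\re\lambda$, the error of restriction therefore tends to zero in probability as first $m\to\infty$ and then $d\to\infty$. Likewise, the inverses on the truncated trees converge.

All these quantities are holomorphic in $\lambda$ and bounded by $2/\re\lambda$. Vitali's theorem extends both statements to $\re\lambda>0$. The Schur complement formula shows that the limit solves \eqref{G}, with $\xi\in\mathcal S$.

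For uniqueness, attach independent copies of a given solution $\xi$ at the boundary of the truncated tree, and replace $\lambda$ by $\lambda+u$, $\re u\ge0$, inside it. The same estimate shows that the influence of the boundary vanishes for large $\re u$. By Vitali's theorem it vanishes for $u=0$ as well.

Taking $q=p$, we see that the Stieltjes transforms of $F_n^{(m)}$ converge. Their first moments do not depend on $m$, so $F_\infty$ exists for bounded entries. Finally, by interlacing, truncation at level $T$ changes $F_n^{(m)}$ by at most $\frac pn\sum_j\Pr\{|X_{j1}|>T\}$, uniformly in $x$ and $m\ge1$. This proves the remaining assertions.
\end{proof}

\end{document}
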